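# Exact amplitude statistics of integrable turbulence for the derivative nonlinear Schrödinger equation: the Rayleigh law and a Bessel-determinant law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the one-point law of the stationary turbulence generated by the modulation instability (MI) of the plane wave $Ae^{ikx}$ in the derivative nonlinear Schrödinger equation, for every unstable wave number $k<-A^2/2$. The noise is a small finite-gap perturbation on a ring of length $L$, and the limit $t\to\infty$ is followed by $L\to\infty$. For $k\le -A^2$ we prove that the intensity is exponentially distributed, as had been observed numerically for $A=1$, $k=-3$. For $-A^2<k<-A^2/2$ a different law appears. The square of its characteristic function is a Gaussian factor times the Fredholm determinant of a Bessel kernel with a rank-one correction. This law is neither Rayleigh nor Rice, and it becomes intermittent at the MI threshold. All moments converge in both regimes.

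**Keywords:** Integrable turbulence, Derivative nonlinear Schrödinger equation, Modulation instability, Bessel kernel, Intermittency

**Mathematics Subject Classification:** 35Q55, 37K10, 37K20

## 1. Introduction

Integrable turbulence (IT), a notion due to Zakharov [1], is the statistical state reached by random waves in an integrable system. Its basic example is the noise-induced MI of a plane wave in the focusing nonlinear Schrödinger equation (NLSE). Simulations show that the amplitude then relaxes to the Rayleigh law [2], and that a critically dense soliton gas reproduces this state [3,4]. The kurtosis of such gases follows from averaged densities and fluxes [5,6]. Congy and El [7] recently gave a formula for the full intensity distribution of bound-state NLSE gases. Their derivation takes the numerically observed Rayleigh law as an input.

Another basic integrable model, which describes nonlinear Alfvén waves, is the derivative nonlinear Schrödinger equation (DNLSE) [8]
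$$i\psi_t+\psi_{xx}+i(|\psi|^2\psi)_x=0. \tag{1}$$
Zhong, Weng and Yan [9] simulated the MI of $Ae^{ikx}$ for $A=1$, $k=-3$. They found a stationary state with exponentially distributed intensity and an asymmetric wave-action spectrum. The related Gerdjikov–Ivanov equation was studied numerically in [10], and DNLSE soliton gases were constructed in [11]. None of these works derives the stationary law.

Two questions arise. Is the exponential law exact, and does it hold for every unstable plane wave? Our contributions are as follows.

- We prove the Rayleigh law, with convergence of all moments, for all $k\le -A^2$.
- We find the complete law in the remaining range $-A^2<k<-A^2/2$, in terms of a Fredholm determinant.
- We show that the flatness of the intensity fluctuations diverges at the MI threshold, and we compute the shift of the spectral centroid.

In Sec. 2 we describe the noise. Sec. 3 states and proves the main theorem, and Sec. 4 discusses its scope. Appendix A constructs the noise.

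## 2. Modulation instability and finite-gap noise

The plane wave $Ae^{i(kx-(k^2+A^2k)t)}$ is unstable exactly when $k<-A^2/2$, which we assume throughout. Put
$$B=\sqrt{-2k-A^2},\qquad \ell=\frac{AB}{2},\qquad z_0=\frac{B^2-A^2}{4}.$$
The unstable sidebands have wave numbers of modulus less than $2\ell$ [9]. Note that $z_0\ge0$ if and only if $k\le -A^2$.

We recall the polynomial form of finite-gap solutions [12,13]. Let $a(z)$ be a real monic polynomial of odd degree $n$, and let $b(z)=\psi z^{n-1}+\cdots$ be a complex polynomial. Write $b^*(z)=\overline{b(\bar z)}$ and define
$$D_wb(z)=i\,\frac{z\,a(w)b(z)-w\,b(w)a(z)}{z-w},\qquad D_wa(z)=zw\,\frac{b^*(w)b(z)-b(w)b^*(z)}{2i(z-w)}. \tag{2}$$
The coefficients of the powers of $w$ are commuting real vector fields, the Kaup–Newell flows. They preserve
$$R=a^2+z\,bb^* .$$
Let $y=\sqrt R\sim z^n$, and define $\partial_x,\partial_t$ by $D_w/y(w)=\partial_x/(2w)+\partial_t/(4w^2)+O(w^{-3})$. Then
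$$\partial_xb=-2i(zb-\psi a),\qquad \partial_xa=iz(\bar\psi b-\psi b^*). \tag{3}$$
Expanding $zb/y=\psi+\psi_1/z+\cdots$ gives $2\psi_1=i\psi_x-|\psi|^2\psi$ and $\psi_t=2\partial_x\psi_1$, which is (1).

Each level set of $R$ is compact, because $a^2+z|b|^2=R$ for $z>0$. We call a probability measure on it *invariant* if all the flows preserve it, and we write $\langle\cdot\rangle$ for the average.

The plane wave has $a=z+k/2$, $b=\psi$ and
$$R_0=(z-z_0)^2+\ell^2 .$$
Its non-real spectrum lies on the segment $\Gamma=[z_0-i\ell,z_0+i\ell]$. On a ring of length $L$, the sidebands $\pm2\pi j/L$ correspond to the double points
$$e^0_{\pm j}=z_0\pm i\sqrt{\ell^2-\pi^2j^2/L^2},\qquad 1\le j\le N:=\lfloor \ell L/\pi\rfloor-1 .$$
These are at distance at least $\mathrm{const}\cdot L^{-2}$ from each other, from the ends of $\Gamma$ and from the real axis. Noise splits the double points, as in the NLSE theory of [14]. We therefore take $n=2N+1$ and
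$$R=R_0\prod_{0<|j|\le N}\big((z-e_j)^2-\delta_j^2\big),\qquad e_{-j}=\bar e_j,\quad\delta_{-j}=\bar\delta_j, \tag{4}$$
and we specify the noise through $\delta=(\delta_1,\dots,\delta_N)$.

**Proposition 1.** There are constants $C_0$ and $p>C_0+5$ with the following property. Let $L$ be large and $0<|\delta_j|\le\varepsilon\le L^{-p}$. Then there are centers $e_j(\delta)$ with $|e_j-e_j^0|\le L^{C_0}\varepsilon^2$ such that:

1. Every solution on the level set (4) is $L$-periodic in $x$, up to a constant phase factor.
2. A nonempty open subset of the level set consists of data with $\|\psi(\cdot,0)-Ae^{ikx}\|_{C^1[0,L]}<L^{C_0}\varepsilon$.
3. For almost every $\delta$, every initial point and every continuous $\Phi$, the infinite-time average of $\Phi(|\psi(x,t)|)$ equals $\langle\Phi(|\psi|)\rangle$ for an invariant measure.
4. If the initial point is random and $\delta$ has a density, then $\mathbb E\,\Phi(|\psi(x,t)|)\to\mathbb E\langle\Phi(|\psi|)\rangle$ as $t\to\infty$.

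The proof is in Appendix A.

## 3. Formation of stationary integrable turbulence

Call a sequence of polynomials (4) with $L\to\infty$ *admissible* if
$$|e_j-e_j^0|\le L^{-5},\qquad e^{-o(L)}\le|\delta_j|\le L^{-5}\quad\text{uniformly in } j .$$
We describe the law of $|\psi|$ by $Z(s)=\langle J_0(s|\psi|)\rangle$, the characteristic function of $\psi$ with a uniform phase. Put
$$\xi_1=\frac{(A-B)^2}{4},\qquad \xi_2=\frac{(A+B)^2}{4},\qquad \chi_\tau(\xi)=J_0(2\sqrt{\tau\xi}),$$
and define the kernel
$$H(\tau,\tau')=\int_{\xi_1}^{\xi_2}\chi_\tau\chi_{\tau'}\,d\xi+\big[\chi_{\tau'}(\xi_1)+\chi_{\tau'}(\xi_2)\big]\int_0^{\xi_1}\chi_\tau\,d\xi .$$

**Theorem 1.** Take any admissible sequence and any invariant measures on its level sets. The law of $|\psi|$ converges weakly, with all moments and exponential moments, to a law $\mathcal P_{A,k}$. The function $Z$ of this law is entire and is given as follows.

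**(a)** If $k\le -A^2$, then $Z(s)=e^{-A^2s^2/4}$. Equivalently, $\mathcal P_{A,k}(|\psi|^2>I)=e^{-I/A^2}$.

**(b)** If $-A^2<k<-A^2/2$, then $Z(0)=1$ and
$$Z(s)^2=e^{B^2s^2/2}\,\det(\mathrm{Id}-H)_{L^2(0,s^2)} . \tag{5}$$

**Corollary 1 (noise-induced MI).** Let the $\delta_j$ be independent and uniform in the disc of radius $\varepsilon$, where $e^{-o(L)}\le\varepsilon\le L^{-p}$. Choose the initial data measurably, as in part 2 of Proposition 1. Then, for every continuous $\Phi$ of at most exponential growth,
$$\lim_{L\to\infty}\lim_{t\to\infty}\mathbb E\,\Phi(|\psi(x,t)|)=\int\Phi\,d\mathcal P_{A,k}.$$

Indeed, $\min_j|\delta_j|\ge\varepsilon L^{-2}$ with probability tending to one, so Proposition 1 and Theorem 1 apply. The exceptional event is negligible by Lemma 2 below, which needs no lower bound on $|\delta_j|$.

### 3.1. An averaging identity

Let $s^2$ be real, put $F(\rho)=J_0(s\sqrt\rho)$, and define
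$$\varphi_1(w)=\frac{\langle F(|\psi|^2)\,a(w)\rangle}{y},\qquad \varphi_2(w)=\frac{\big\langle F'(|\psi|^2)\,(\bar\psi b(w)+\psi b^*(w))\big\rangle}{y}.$$
These functions are real on the real axis. At infinity,
$$\varphi_1=Z+O(w^{-1}),\qquad \varphi_2=sZ'/w+O(w^{-2}). \tag{6}$$
Let $\Psi$ solve $w\Psi''+\Psi'=s^2\Psi$ in $\mathbb C\setminus(-\infty,0]$. Examples are
$$\mathcal I(w)=I_0(2s\sqrt w),\qquad \mathcal K(w)=K_0(2s\sqrt w).$$
Set $\eta_\Psi=\Psi'\varphi_1-\Psi\varphi_2$. Let $\Sigma$ be the curve $y^2=R(w)$, and let $\Sigma_+$ be its part over $\operatorname{Im}w>0$.

**Lemma 1.** Let $R$ have simple non-real roots. There is a harmonic function $V_\Psi$ on $\Sigma_+$ with $\partial_wV_\Psi=2\eta_\Psi$ that vanishes at the branch points and on the positive real axis. For $|w|\le w_0$ and $|s|\le s_0$,
$$|V_\Psi|\le C\,Z(i|\operatorname{Im}s|)\sup_{|w|\le w_0}\big(|w\Psi'|+|s\sqrt w\,\Psi|\big), \tag{7}$$
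where $C$ depends only on $w_0$ and $s_0$.

*Proof. Step 1: two invariants.* Write $\mu=\sqrt w=|\mu|e^{i\theta}$ with $0<\theta<\pi/2$, and put
$$S=\frac{a(w)}y,\qquad h=\frac{\mu b(w)}{y+a(w)}=\frac{y-a(w)}{\mu b^*(w)},\qquad r=|h|^2,\qquad u=\frac{\mu+\bar\mu r}{\bar\mu+\mu r}=e^{i\vartheta},$$
where $|\vartheta|\le2\theta$. Then $\mu b/y=h(1+S)$ and $\mu b^*/y=(1-S)/h$. By (2), the function $h$ at another point $z$ obeys
$$D_wh(z)=\frac{i}{z-w}\Big[z\,a(w)h(z)-\tfrac12\sqrt z\,w\,b(w)+\tfrac12\sqrt z\,w\,b^*(w)h(z)^2\Big].$$
Consider the derivation $\mathcal L=w\partial_w+(i/y)D_w$. Use (2) for $\psi$, the limit $z\to w$ of the last equation for $h$, and its conjugate at $z=\bar w$ for $\bar h$. This gives
$$\mathcal L\psi=\mu h(1+S)-S\psi,\qquad \mathcal L\bar\psi=S\bar\psi-\frac{\mu(1-S)}h,\qquad \mathcal Lh=-\frac{Sh}2,$$
$$\mathcal L\log r=\frac{S(\mu+\bar\mu r)(\bar\mu+\mu r)+|w|(r^2-1)}{2r(\bar w-w)} .$$
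Since $\mathcal L\mu=\mu/2$ and $\mathcal L\bar\mu=0$, it follows that $\mathcal Lu=Su/2$. Hence $\mathcal L$ annihilates
$$p_1=u\Big(\frac\psi h-2\mu\Big),\qquad p_2=\frac{\bar\psi h+2\mu}{u}.$$
Up to gauge, these are the fields produced by the elementary Darboux transformation [15].

*Step 2: a closed form.* For $(X,Y)\in\mathbb C^2$ put $\rho=(p_1+2X)(p_2-2Y)$. Both $F(\rho)$ and $\Psi(XY)$ are eigenfunctions of $\partial_X\partial_Y$ with eigenvalue $s^2$. Therefore the form
$$\Theta=(F\,\partial_X\Psi-\Psi\,\partial_XF)\,dX-(F\,\partial_Y\Psi-\Psi\,\partial_YF)\,dY$$
is closed. Let $G$ be its integral along
$$X=\bar\mu e^{i\tau(2\theta+\vartheta)},\qquad Y=\bar\mu e^{i\tau(2\theta-\vartheta)},\qquad0\le\tau\le1 .$$
The product $XY$ stays off the negative axis.

The starting point $(\bar\mu,\bar\mu)$ and the parameters $p_1,p_2$ are annihilated by $\mathcal L$. At the end point $(X,Y)=(\mu u,\mu/u)$ we have $\rho=|\psi|^2$, $\mathcal LX=X(1+S)/2$ and $\mathcal LY=Y(1-S)/2$. Evaluating $\Theta$ there gives
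$$\mathcal LG=\frac wy\Big[\Psi'F\,a(w)-\Psi F'\big(\bar\psi b(w)+\psi b^*(w)\big)\Big]. \tag{8}$$

*Step 3: bounds.* Along the path, $\rho=(\psi+d_1)(\bar\psi+d_2)$ with
$$d_1=\frac{2h}u(X-\mu u),\qquad d_2=-\frac{2u}h\Big(Y-\frac\mu u\Big).$$
We have $0\le2\theta\pm\vartheta\le4\theta$. Moreover $2\theta-\vartheta\le\pi r$ for $r\le1$, and $2\theta+\vartheta\le\pi/r$ for $r\ge1$. So $d_1,d_2$ and their $\tau$-derivatives are $O(|\mu|\sqrt\theta)$. They are smooth in $h$ on the whole Riemann sphere, so $G$ is smooth too, and (8) extends by continuity to $h=0,\infty$.

It follows that $\sqrt\rho=|\psi|+O(1)$ on the path. We use the inequalities $|J_m(v)|\le I_0(\operatorname{Im}v)$ and $I_0(v+v')\le e^{v'}I_0(v)$, the latter for $v,v'\ge0$. They give
$$|F(\rho)|\le CI_0(|\operatorname{Im}s|\,|\psi|),\qquad (1+|\psi|)\,|F'(\rho)|\le C|s|\,I_0(|\operatorname{Im}s|\,|\psi|).$$
Hence $\langle G\rangle$ obeys (7), with an extra factor $\sqrt\theta$.

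*Step 4: averaging.* Invariance gives $\langle D_wG\rangle=0$, so (8) becomes $\partial_w\langle G\rangle=\eta_\Psi$. Set
$$V_\Psi(w,y)=\langle G\rangle(w,y)-\langle G\rangle(w,-y).$$
This function is harmonic away from the branch points, because $\eta_\Psi$ is holomorphic there. It is bounded, so it extends harmonically across them. It vanishes at those points because it is odd in $y$. The factor $\sqrt\theta$ makes it vanish on the positive axis. ∎

From now on $y$ denotes the branch $y\sim w^n$ outside a thin neighborhood of $\Gamma$, and a subscript $L$ marks quantities at finite $L$.

**Lemma 2.** Suppose $|e_j-e_j^0|,|\delta_j|\le L^{-5}$ and $\delta_j\neq0$. Then $\langle e^{\sigma|\psi|}\rangle_L$ is bounded uniformly in $L$ for every $\sigma$. For real $s$, the functions $\varphi_1,\varphi_2$ are uniformly bounded on compact subsets of $\widehat{\mathbb C}\setminus\Gamma$ for large $L$.

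*Proof.* Use the solutions $\mathcal I$ and $\Psi_2=\mathcal I\log w+(\text{an entire function of }s^2w)$. They satisfy $w(\mathcal I\Psi_2'-\mathcal I'\Psi_2)=1$, so
$$\varphi_1=w(\mathcal I\eta_{\Psi_2}-\Psi_2\eta_{\mathcal I}),\qquad\varphi_2=w(\mathcal I'\eta_{\Psi_2}-\Psi_2'\eta_{\mathcal I}).$$
Take a contour around $\Gamma$ that avoids $0$ and crosses $\mathbb R$ transversally at two points $w_1,w_2$. Put $M=Z_L(i|\operatorname{Im}s|)$.

By (7), the gradient estimate for harmonic functions and $\mathcal I'=O(s^2)$, on this contour
$$|\varphi_1|\le \frac{CM}{|\operatorname{Im}w|},\qquad|\varphi_2|\le \frac{C|s|M}{|\operatorname{Im}w|}.$$
Multiply by $(w-w_1)(w-w_2)/(w-z_0)^2$ and apply the maximum principle outside the contour. This proves the second claim, since $M=1$ for real $s$.

By (6) it also gives $|Z_L'(i\sigma)|\le CZ_L(i\sigma)$ on each interval $0\le\sigma\le\sigma_0$. As $Z_L(i\sigma)=\langle I_0(\sigma|\psi|)\rangle_L$, Gronwall's inequality proves the first claim. ∎

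### 3.2. The large-ring limit

By Lemma 2, along a subsequence the laws converge with all exponential moments, and $Z_L$ converges to an entire function $Z$. It suffices to identify $Z(s)$ for small $s>0$.

Fix such an $s$. Pass to a further subsequence along which $\varphi_1,\varphi_2$ converge on $\widehat{\mathbb C}\setminus\Gamma$. The limits satisfy (6). On $\Omega=\{\operatorname{Im}w>0\}\setminus\Gamma$, let $f$ and $\kappa$ be primitives of the limiting $\eta_{\mathcal I}$ and $\eta_{\mathcal K}$ that are real for large positive $w$.

**Lemma 3.** The functions $\operatorname{Im}f$ and $\operatorname{Im}\kappa$ are bounded on bounded subsets of $\Omega$. Apart from finitely many points, both vanish on the two sides of $\Gamma$ and on the positive axis, and $\operatorname{Im}f$ vanishes on the whole real axis.

*Proof.* At finite $L$, take $\Psi=\mathcal I$ or $\mathcal K$ and integrate from the positive axis. The function $V_\Psi-4i\operatorname{Im}\int\eta_\Psi\,dw$ is antiholomorphic and vanishes on that axis, so it is zero. Since $\eta_{\mathcal I}$ is real and regular over all of $\mathbb R$, the function $V_{\mathcal I}$ vanishes there. Together with (7), this proves everything except the claim on $\Gamma$.

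For that claim we use a screening argument of the kind known for domains with many small holes [16]. Let $V$ be either function, and let $|V|\le M$ near $\Gamma$.

First, $V$ is small near each pair of branch points. In the coordinate $v$ defined by $w-e_j=\delta_j(v+v^{-1})/2$, the function $V$ is harmonic for $L^{-2}<|v|<L^2$ and vanishes at $v=1$. Bounded harmonic functions on $\mathbb C\setminus\{0\}$ are constant. By compactness, $V=o(1)$ on $|v|=2$, uniformly in $j$. We call the projections of the sets $1\le|v|\le2$ the holes.

The function $g=\sqrt{R_0(w)}\sim w$ maps $\Omega$ onto the upper half-plane, and the two sides of $\Gamma$ onto $[-\ell,\ell]$. Fix $g_*$ with $0<|g_*|<\ell$, and a small square centered at $g_*$ with half-side $d$.

With the holes removed, the square lifts to $\Sigma_+$. The holes have centers $g_j=\pi j/L+O(L^{-5})$, and each contains a disc of radius $e^{-o(L)}$ about its center. Taking the product over the centers in a slightly larger square, put
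$$U_L(g)=\frac1L\log\Big|2\sin(Lg)\prod_j\frac{g-g_j}{g-\pi j/L}\Big| .$$
Outside the holes, $U_L$ is harmonic and $U_L\ge|\operatorname{Im}g|-o(1)$. Off the real axis, $U_L\to|\operatorname{Im}g|$.

The harmonic function $\operatorname{Re}(g-g_*)^2+2dU_L$ is therefore at least $d^2-o(1)$ on the sides of the square, and at least $-o(1)$ on the boundaries of the holes. The maximum principle gives, in the limit,
$$|V|\le Md^{-2}\big[\operatorname{Re}(g-g_*)^2+2d\operatorname{Im}g\big]\qquad(\operatorname{Im}g>0).$$
The right side tends to zero as $g\to g_*$. ∎

### 3.3. The characteristic function

Use the variable $\zeta=g+|k|/2$ if $z_0\ge0$, and $\zeta=g-|k|/2$ if $z_0<0$. At infinity $\zeta=w-c+O(1/w)$, where
$$c=-A^2/2\quad(z_0\ge0),\qquad c=B^2/2\quad(z_0<0).$$
If $z_0\ge0$, the negative $w$-axis becomes the negative $\zeta$-axis. If $z_0<0$, the slit $\Gamma$ interrupts it, and the two sides of the slit fill the interval $[-\xi_2,-\xi_1]$. This is the origin of the two regimes.

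By Lemma 3 and Schwarz reflection, $f$ is entire in $\zeta$. Likewise $\kappa$ extends to $\mathbb C\setminus(-\infty,0]$, with at most logarithmic singularities at the exceptional boundary points.

**The jump of $\kappa$.** Write $\operatorname{Im}\kappa=-\frac\pi2m$ on the upper side of the negative $\zeta$-axis. For $w<0$ we have $\operatorname{Im}\mathcal K=-\frac\pi2\mathcal I$, so $m'=f'$ on the image of the negative $w$-axis.

Normalize $f$ so that $m=f$ near $-\infty$, and normalize $\kappa$ by $\kappa(+\infty)=0$. Put $\nu=f-m$ on the negative axis. If $z_0\ge0$, then $\nu=0$. If $z_0<0$, then for some constant $\gamma$,
$$\nu=0\ \text{ on }(-\infty,-\xi_2),\qquad\nu=f\ \text{ on }(-\xi_2,-\xi_1),\qquad\nu=\gamma\ \text{ on }(-\xi_1,0).$$

In the latter case, the pole $-\varphi_1(0)/(2w)$ of $\eta_{\mathcal K}$ gives $m(0^-)=\varphi_1(0)$. On $(-\infty,0]$ we have $a^2\ge R>0$, and $a$ is monic of odd degree, so $a(0)=-\sqrt{R(0)}$. On the other hand $y(0)=+\sqrt{R(0)}$, because $0$ lies to the right of $\Gamma$. Thus $\varphi_1(0)=-Z$, and
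$$f(0)-\gamma=-Z. \tag{9}$$

**Reduction to an integral equation.** We use the standard passage from a jump problem to an integrable kernel [17]. With $\mathcal I,\mathcal K$ now evaluated at $\zeta$, put
$$P=2\zeta(\mathcal I'\kappa-\mathcal K'f),\qquad Q=2(\mathcal Kf-\mathcal I\kappa).$$
The Wronskian $\mathcal I'\mathcal K-\mathcal I\mathcal K'=1/(2\zeta)$ shows that
$$f=P\mathcal I+\zeta Q\mathcal I',\qquad\kappa=P\mathcal K+\zeta Q\mathcal K'. \tag{10}$$
The jumps of $P$ and $Q$ across the negative axis are $2\pi i\zeta\mathcal I'\nu$ and $-2\pi i\mathcal I\nu$. They have compact support.

Integrating $\eta_{\mathcal K}$ along rays $\sqrt w+\mathbb R_+$ gives $\kappa=O(|\zeta|^{-1/4}e^{-2s\operatorname{Re}\sqrt\zeta})$. In particular $f=m=O(|\zeta|^{-1/4})$ as $\zeta\to-\infty$. Integrating $\eta_{\mathcal I}$ along circles then gives $f=O(|\zeta|e^{2s\operatorname{Re}\sqrt\zeta})$. So $P$ and $Q$ are meromorphic at infinity.

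As $w\to+\infty$, integration of (6) gives
$$f=\mathcal I(w)\big(Z-Z'w^{-1/2}+O(w^{-1})\big),\qquad\kappa=\mathcal K(w)\big(Z+Z'w^{-1/2}+O(w^{-1})\big).$$
Substituting $w=\zeta+c+O(1/\zeta)$, we find
$$P=Z+O(\zeta^{-1}),\qquad Q=(cZ-Z'/s)\,\zeta^{-1}+O(\zeta^{-2}).$$
Cauchy's formula now yields
$$P=Z-\int\frac{\zeta'\mathcal I'(\zeta')\nu(\zeta')}{\zeta-\zeta'}\,d\zeta',\qquad Q=\int\frac{\mathcal I(\zeta')\nu(\zeta')}{\zeta-\zeta'}\,d\zeta' .$$
Comparing the two expressions for $Q$ gives
$$\frac{Z'}s=cZ-\int\mathcal I\,\nu\,d\zeta. \tag{11}$$

If $z_0\ge0$, then $\nu=0$ and $Z'=-A^2sZ/2$. **This proves Theorem 1(a).**

**The case $z_0<0$.** Insert the Cauchy integrals into (10). We obtain $f=Z\mathcal I+\mathcal B\nu$, where $\mathcal B$ has the Bessel kernel [18]
$$\mathcal B(\zeta,\zeta')=\frac{\zeta\mathcal I'(\zeta)\mathcal I(\zeta')-\zeta'\mathcal I'(\zeta')\mathcal I(\zeta)}{\zeta-\zeta'}=\int_0^{s^2}\chi_\tau(-\zeta)\chi_\tau(-\zeta')\,d\tau. \tag{12}$$
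Since $\mathcal B=O(s^2)$, this equation and (9) give, on $[-\xi_2,0]$,
$$f=Z(1+O(s^2)),\qquad\gamma=Z(2+O(s^2)). \tag{13}$$

We next express $\gamma$ through $f_1=f(-\xi_1)$ and $f_2=f(-\xi_2)$. Integrate $\kappa f'$ around a large upper half-disc and take imaginary parts. In the limit, the diameter contributes
$$-\frac\pi2\int mf'\,d\zeta=-\frac\pi4\big[f_2^2+(f(0)-\gamma)^2-(f_1-\gamma)^2\big].$$
On the arc, write $2\kappa f'=(\kappa f)'-(f\kappa'-f'\kappa)$. The product $\kappa f$ tends to zero at both ends, and (10) gives $f\kappa'-f'\kappa=-Z^2/(2\zeta)+O(\zeta^{-2})$. So the arc contributes $\pi Z^2/4$.

The two contributions sum to zero. By (9), this says $f_2^2=(f_1-\gamma)^2$. For small $s$, (13) fixes the sign:
$$\gamma=f_1+f_2 .$$
Hence $\nu=Tf$, where the operator
$$Tf=f\,\mathbf 1_{(-\xi_2,-\xi_1)}+(f_1+f_2)\,\mathbf 1_{(-\xi_1,0)}$$
does not depend on $s$. Thus $f=Z(\mathrm{Id}-\mathcal BT)^{-1}\mathcal I$.

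By (12), $\partial\mathcal B/\partial(s^2)=\mathcal I\otimes\mathcal I$. Equation (11) therefore becomes
$$2\frac{d\log Z}{d(s^2)}=c-\int\mathcal I\;T(\mathrm{Id}-\mathcal BT)^{-1}\mathcal I\,d\zeta=c+\frac{d}{d(s^2)}\log\det(\mathrm{Id}-\mathcal BT).$$
The factorization in (12) shows that $\det(\mathrm{Id}-\mathcal BT)=\det(\mathrm{Id}-H)_{L^2(0,s^2)}$. This gives (5) for small $s$, and for all $s$ by analyticity.

All subsequential limits thus have the same $Z$, so the whole sequence converges. **This proves Theorem 1(b).** ∎

### 3.4. Moments, intermittency and spectral asymmetry

For $k\le-A^2$, the moments are $\langle|\psi|^q\rangle=A^q\,\Gamma(q/2+1)$, as found numerically in [9].

For $-A^2<k<-A^2/2$, insert the power series of $\chi_\tau$ into (5). The determinant equals $1-D_1s^2+D_2s^4-D_3s^6+D_4s^8-\cdots$, with
$$D_1=\xi_1+\xi_2,\qquad D_2=\frac{\xi_1^2+\xi_1\xi_2+\xi_2^2}2,\qquad D_3=\frac{5\xi_1^3+6\xi_1^2\xi_2+3\xi_1\xi_2^2+6\xi_2^3}{36},$$
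$$D_4=\frac{6\xi_1^4+10\xi_1^3\xi_2+9\xi_1^2\xi_2^2-2\xi_1\xi_2^3+12\xi_2^4}{288}.$$
Compare this with $Z=\sum_q(-s^2/4)^q\langle|\psi|^{2q}\rangle/q!^2$. For $I=|\psi|^2/A^2$ and $\lambda=B/A\in(0,1)$ we get $\langle I\rangle=1$ and
$$\begin{aligned}\langle I^2\rangle&=1+2\lambda^2-\lambda^4,\\ \langle I^3\rangle&=1+6\lambda^2+16\lambda^3-21\lambda^4+4\lambda^6,\\ \langle I^4\rangle&=1+12\lambda^2+128\lambda^3-98\lambda^4-128\lambda^5+124\lambda^6-15\lambda^8 .\end{aligned}$$
At $\lambda=1$ these are the Rayleigh values $2,6,24$. At $\lambda=0$ they are those of the plane wave. Three consequences follow.

**The law is neither Rayleigh nor Rice.** We have $\langle I^2\rangle<2$. The Rice law is that of a constant plus a complex Gaussian. The Rice law with the same first two moments has third moment $1+6\lambda^2+3\lambda^4-4\lambda^6$, which is smaller than $\langle I^3\rangle$ by $8\lambda^3(1-\lambda)^2(2+\lambda)$.

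**The turbulence is intermittent at threshold.** Since $\langle(I-1)^4\rangle=64\lambda^3+O(\lambda^4)$,
$$\frac{\langle(I-1)^4\rangle}{\langle(I-1)^2\rangle^2}\sim\frac{16A}{B}\to\infty\qquad\text{as }k\uparrow-A^2/2 .$$
Whether DNLSE turbulence can be intermittent was asked in [9]. In the sense of diverging flatness of the one-point law, it is.

**The spectrum is asymmetric.** The mass and $\int_0^L(\operatorname{Im}\bar\psi\psi_x+\frac12|\psi|^4)\,dx$ are conserved. In the setting of Corollary 1, the centroid of the wave-action spectrum therefore tends to $k-\frac12A^2(\langle I^2\rangle-1)$. This equals $k-A^2/2$ in case (a) and $k-B^2+B^4/(2A^2)$ in case (b). It always lies below the carrier. For $A=1$, $k=-3$ it is $-7/2$, in agreement with [9].

## 4. Conclusions and discussions

The stationary amplitude law of DNLSE turbulence depends on where the unstable spectrum meets the real axis. If it meets the nonnegative half-line, the law is exactly Rayleigh. If it meets the negative half-line, the law is given by the determinant (5).

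The results have definite limits. The dynamical statement concerns finite-gap noise that opens the gaps of the unstable band, with amplitude between $e^{-o(L)}$ and $L^{-p}$. Periodicity holds up to a constant phase, and $t\to\infty$ is taken first. We have not treated infinite-gap Gaussian noise or fixed noise amplitude. Nor do we derive the transient decay exponents or the spectral power laws fitted in [9].

## Appendix A. Proof of Proposition 1

We use the standard finite-gap linearization [12,13,19]. If $R$ has simple non-real roots, the eigenline bundle of $\left(\begin{smallmatrix}a&b\\ zb^*&-a\end{smallmatrix}\right)$ embeds the level set, modulo the phase of $b$, in the Jacobian of $\Sigma$. Under this map $D_w$ is the constant vector field
$$\phi\,dz/y\ \longmapsto\ -iw\phi(w),\qquad\deg\phi\le n-2 .$$
The last formula follows from (2) by Lagrange interpolation at the zeros of $b$. If $\phi/y=c_2z^{-2}+c_3z^{-3}+\cdots$, the velocities in $x$ and $t$ are $v_x=-2ic_2$ and $v_t=-4ic_3$.

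Modulo phase, each orbit of the flows is thus a real torus of dimension $2N$. Its lattice consists of the cycles that are odd under conjugation. Haar measure on this torus, with a uniform phase, is invariant.

Below, $C$ denotes various constants, and $p$ is taken large compared with them.

**Part 1.** Write $y=g\,\Pi E$, where
$$\Pi=\prod_j(z-e_j),\qquad E=\prod_j\Big(1-\frac{\delta_j^2}{(z-e_j)^2}\Big)^{1/2}.$$
Let $\alpha_j$ be the circle $|z-e_j^0|=L^{-3}$, on the branch with $g(e_j^0)=\pi|j|/L$. Periodicity holds if $Lv_x$ equals integration over the cycle $-\sum_j|j|\alpha_j$. Testing on $\phi=\Pi/(z-e_l)$, this condition reads
$$\sum_{0<|j|\le N}\frac{\pi|j|}{L}\,\frac1{2\pi i}\oint_{\alpha_j}\frac{dz}{(z-e_l)\,gE}=1,\qquad0<|l|\le N .$$

Regard all $e_j$ and $\delta_j^2$ as independent complex variables with $|e_j-e_j^0|,|\delta_j|\le L^{-4}$. The left sides are holomorphic and $O(L^C)$. At $\delta=0$ they equal $\pi|l|/(Lg(e_l))$. So $e^0$ is a solution at $\delta=0$, and the Jacobian matrix there is diagonal with inverse $O(L^C)$.

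Cauchy estimates and the contraction principle give a locally unique holomorphic solution with $|e_j-e_j^0|\le L^C\varepsilon^2$. By uniqueness it respects conjugation.

**Part 2.** Take $a=(z+a_0)\Pi$ with $a_0=-\sqrt{R(0)}/\Pi(0)=k/2+O(L^C\varepsilon^2)$. Then
$$\frac{R-a^2}{z\,\Pi^2}=A^2+O(L^C\varepsilon^2)\Big(1+\sum_j|z-e_j|^{-2}\Big).$$
This rational function is positive on $\mathbb R$. By Rouché's theorem, the polynomial $(R-a^2)/z$ has two zeros within $L^C\varepsilon$ of each $e_j$, and no others. Hence it equals $bb^*$, where $b$ has one zero near each $e_j$ and leading coefficient $A+O(L^C\varepsilon^2)$.

Use as coordinates the polynomial parts and residues of $a/\Pi^0$ and $b/\Pi^0$, where $\Pi^0=\prod_j(z-e_j^0)$. In these coordinates the datum is within $L^C\varepsilon$ of the plane wave, and (3) is a quadratic system.

In the frame rotating with $e^{ikx}$, its linearization at the plane wave is block triangular. The residues at $e_j^0$ form a bounded $3\times3$ block with eigenvalues $0,\pm2\pi ij/L$. They drive a nilpotent block for the polynomial parts. So the linear propagator is $O(L^C)$ on $[0,L]$, and Duhamel's formula keeps the solution within $L^C\varepsilon$ of the plane wave. By (3), the same bound holds for $\psi_x$. The resulting strict inequality is an open condition.

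**Parts 3 and 4.** Complete $\alpha_1,\dots,\alpha_N$ by cycles $\beta_1,\dots,\beta_N$ to a canonical homology basis of $\Sigma_+$. A hat will denote a cycle minus its conjugate. Write
$$v_t=\sum_{j=1}^N(\omega_j\hat\alpha_j+\omega_j'\hat\beta_j).$$
The frequencies $\omega_j,\omega'_j$ are real and real-analytic on the universal cover of the punctured polydisc of parameters $\delta$. We claim that no nontrivial integer combination of them is constant.

For $l>0$, let $\varpi_l$ be the holomorphic differential with $\oint_{\alpha_j}\varpi_l=1$ for $j=l$, and $0$ for all other $j$ with $0<|j|\le N$. As $\delta\to0$,
$$\varpi_l\to\frac{g(e_l^0)\,dz}{2\pi i\,(z-e_l^0)\,g(z)},\qquad\operatorname{Im}v_t(\varpi_l)\to-\frac2\pi\,g(e_l^0)\operatorname{Im}e_l^0\neq0 .$$
By the standard degeneration of periods [20], $\operatorname{Im}\oint_{\hat\beta_j}\varpi_l$ is $\pm\pi^{-1}\log|\delta_l|+O(1)$ for $j=l$, and $O(1)$ otherwise.

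Take $\delta_j=e^{-\Lambda T_j}$ with arbitrary $T_j>0$, and let $\Lambda\to\infty$. Then $\Lambda\omega_l'$ tends to a nonzero constant divided by $T_l$. Hence the functions $1,\omega'_1,\dots,\omega'_N$ are linearly independent.

Now suppose that $\sum_j(m_j\omega_j+m_j'\omega_j')$ is constant. Moving $\delta_j^2$ once around zero replaces $\beta_j$ by $\beta_j\pm\alpha_j$, and so replaces $\omega_j$ by $\omega_j\mp\omega_j'$. This forces every $m_j=0$. Linear independence then forces every $m_j'=0$, which proves the claim.

A nonconstant real-analytic function is nonzero almost everywhere, so Weyl's equidistribution theorem gives part 3. Such a function also maps absolutely continuous laws to absolutely continuous laws. By the Riemann–Lebesgue lemma, the expectation of every nonconstant Fourier mode on the torus tends to zero as $t\to\infty$. Approximation by Fejér sums and dominated convergence give part 4. ∎

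## References

1. V. E. Zakharov, Stud. Appl. Math. 122 (2009) 219.
2. D. S. Agafontsev, V. E. Zakharov, Nonlinearity 28 (2015) 2791.
3. A. Gelash, D. Agafontsev, V. Zakharov, G. El, S. Randoux, P. Suret, Phys. Rev. Lett. 123 (2019) 234102.
4. G. El, A. Tovbis, Phys. Rev. E 101 (2020) 052207.
5. T. Congy et al., *Statistics of extreme events in integrable turbulence*, arXiv:2307.08884.
6. A. Tovbis, F. Wang, *Recent developments in spectral theory of the focusing NLS soliton and breather gases*, arXiv:2203.03566.
7. T. Congy, G. A. El, *Soliton gas resolution and statistics of random wave fields in semiclassical integrable turbulence*, arXiv:2605.06306.
8. D. J. Kaup, A. C. Newell, J. Math. Phys. 19 (1978) 798.
9. M. Zhong, W. Weng, Z. Yan, *Asymmetric integrable turbulence and rogue wave statistics for the derivative nonlinear Schrödinger equation*, arXiv:2510.14472.
10. W.-Q. Peng, X.-W. Lan, S.-F. Tian, *Rogue wave statistics and integrable turbulence in the Gerdjikov–Ivanov equation*, arXiv:2605.05272.
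11. D.-S. Wang, X. Wang, *Soliton gas for the derivative nonlinear Schrödinger equation*, arXiv:2606.24435.
12. A. R. Its, V. B. Matveev, J. Soviet Math. 23 (1983) 2412.
13. O. C. Wright, *Maximal amplitudes of hyperelliptic solutions of the derivative nonlinear Schrödinger equation*, Stud. Appl. Math. 144 (2020).
14. P. G. Grinevich, P. M. Santini, Nonlinearity 31 (2018) 5258.
15. K. Imai, J. Phys. Soc. Jpn. 68 (1999) 355.
16. J. Rauch, M. Taylor, J. Funct. Anal. 18 (1975) 27.
17. A. R. Its, A. G. Izergin, V. E. Korepin, N. A. Slavnov, Int. J. Mod. Phys. B 4 (1990) 1003.
18. C. A. Tracy, H. Widom, Commun. Math. Phys. 161 (1994) 289.
19. A. Beauville, Acta Math. 164 (1990) 211.
20. J. D. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Math. 352, Springer, 1973.
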